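\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fc}{\mathfrak c_\eta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet-Neumann operator at every contact angle]{Uniform tame estimates for the Dirichlet-Neumann operator on a corner domain at every contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the Dirichlet-Neumann operator of a two-dimensional beach into a regular and a singular part, for every contact angle $\om\in[0,\pi)$ and every real Sobolev index $s>3/2$. The surface and the data have the same regularity. The estimate is tame, and its constant depends neither on the angle nor on a lower bound for the depth. We also show that the singular part can be taken of finite rank if and only if $s-\frac12$ is not an odd multiple of $\frac{\pi}{2\om}$, and we find the smallest possible rank.
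\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When a wave runs up a beach, its surface meets the bottom at a contact point and the fluid fills a domain with a corner. The Dirichlet-Neumann (D-N) operator of such a domain is no longer of order one in Sobolev spaces of high index. The contact angle and the depth vary with time, so one would like to separate the singular part by an estimate which is insensitive to both. This paper gives such an estimate in two dimensions.

We fix a bottom $l\in C^\infty(\R)$, bounded with all its derivatives, with $l(0)=0$. A surface $\eta\in H^s(\R^+)$, $s>3/2$, is called \emph{admissible} if $\eta(0)=0$ and $\eta(x)>l(x)$ for $x>0$. The fluid domain and the contact angle are
\[
\Omega=\{(x,z):x>0,\ l(x)<z<\eta(x)\},\qquad
\om=\arctan\eta'(0)-\arctan l'(0)\in[0,\pi).
\]
Cusps are allowed, and the depth $\eta-l$ may be arbitrarily small anywhere. With $\Gamma_t$ the surface and $\Gamma_b$ the bottom, the (scaled) D-N operator is
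\[
G(\eta)f=\sqrt{1+|\eta'|^2}\,\p_nu|_{\Gamma_t},
\]
where $f$ is real valued and $u$ is the variational solution of
\begin{equation}\label{bvp}
\Delta u=0\ \text{ in }\Omega,\qquad u|_{\Gamma_t}=f,\qquad \p_nu|_{\Gamma_b}=0.
\end{equation}

We first recall what is known for corners with smooth sides. By the theory of Kondrat'ev \cite{Kon}, Grisvard \cite{Gr} and Dauge \cite{Da}, the singularities of \eqref{bvp} are governed by the exponents
\[
\lambda_k=\frac{(2k+1)\pi}{2\om},\qquad k=0,1,2,\dots\qquad(\lambda_k=\infty\text{ if }\om=0).
\]
Outside a set of critical Sobolev indices, $u$ is a regular function plus a finite sum of singular functions. The coefficients of this sum blow up near resonant angles. Maz'ya and Rossmann \cite{MR} and Costabel and Dauge \cite{CD} constructed expansions which are stable through the resonances, and Costabel, Dauge and Nicaise \cite{CDN} treated the indices which are critical for the Taylor expansion of the data. For water waves, however, the surface is only as regular as the data, and one has to know how the constants depend on it.

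Without contact points, this dependence is described by the tame estimates of Lannes \cite{La}, Alazard, Burq and Zuily \cite{ABZ} and de Poyferr\'e \cite{Po1}, where the depth is bounded from below. With a contact point, the closest result is Theorem 1.1 of Ming and Wang \cite{MW}. For an acute angle $\om\ne\frac\pi{2n}$ and an integer $K$, it bounds $G(\eta)f$, minus a finite sum of singular terms, in $H^{K+1/2}$ by $C(|\eta|_{H^{K+2}})|f|_{H^{K+3/2}}$. Section 7 of that paper lowers the norm of $\eta$ to $H^{K+3/2}$. The constant also depends on the angle and on the depth.

Later, de Poyferr\'e \cite{Po2} treated $H^s$ surfaces in any dimension in the range $s<\frac12+\frac\pi{2\om}$, where no singularity appears, for angles bounded away from zero. Ming \cite{Mi} proved weighted estimates for acute angles. Lannes and Ming \cite{LM} studied a flat surface with angles in $(0,\pi)$, at low regularity or with weighted derivatives. The recent work \cite{HLW} on moving contact points also stays below the first singular exponent.

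In comparison with these works, we exclude no angle and no index $s>3/2$. Our estimate is linear in the highest norms and uniform in the angle and the depth. To achieve this, we let the singular coefficients depend on the distance to the corner.

Let $\Lambda$ be the finite list of the numbers $\lambda_k+j<s$, with one entry for each pair of integers $k,j\ge0$. We define
\begin{equation}\label{Som}
S_\om g(x)=\int_x^\infty K_\om\Big(\frac xy\Big)g(y)\frac{dy}y,\qquad
K_\om(\tau)=-\frac1{2\pi i}\oint\tau^{\lambda-1}\prod_{\mu\in\Lambda}\frac{\lambda}{\lambda-\mu}\,d\lambda,
\end{equation}
where the contour surrounds $\Lambda$. The kernel is a finite combination of the functions $\tau^{\mu-1}\log^q\tau$, and it depends only on $\om$ and $s$. We also put $f_*(x)=xe^{-x}$. Our main result is the following.

\begin{theorem}\label{main}
Let $s\ge s_0>3/2$, let $\eta\in H^s(\R^+)$ be admissible and let $f\in H^s(\R^+)$. Then
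\begin{equation}\label{decomp}
G(\eta)f=g+S_\om g+\fc(f)\,G(\eta)f_*,
\end{equation}
where the function $g$ and the number $\fc(f)$ are linear in $f$, $|\fc(f)|\le C|f|_{H^{s_0}}$, and
\begin{equation}\label{tame}
|g|_{H^{s-1}}\le C\big(|f|_{H^s}+|\eta|_{H^s}|f|_{H^{s_0}}\big).
\end{equation}
The constant $C$ depends only on $s$, $s_0$, $l$ and an upper bound for $|\eta|_{H^{s_0}}$.

If $0\le\om<\pi/2$, one can take $\fc=0$, provided $C$ is replaced by $C/\cos\om$.
\end{theorem}

For $\om\le\frac\pi{2s}$ the list $\Lambda$ is empty. In this case $G(\eta)f$ itself satisfies \eqref{tame}, uniformly as the angle or the depth tends to zero. When $s-\frac12\notin\Lambda$, the term $S_\om g$ reduces to a classical finite expansion, see Proposition \ref{classical}. The next theorem decides exactly when a singular part of finite rank exists.

\begin{theorem}\label{rank}
Let $s,s_0,\eta$ be as above, and let $N=\#\{k:\lambda_k<s-\frac12\}$.

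\noindent{\rm(i)} Assume that $s-\frac12\ne\lambda_k$ for all $k$. There is a linear operator $S(\eta):H^s\to L^2$ of rank $N$ such that $g=G(\eta)f-S(\eta)f$ satisfies \eqref{tame}, with $C$ depending also on $\om$. If $S$ has rank less than $N$, then $G(\eta)-S$ does not map $H^s$ into $H^{s-1}$.

\noindent{\rm(ii)} If $s-\frac12=\lambda_k$ for some $k$, there is no $S$ of finite rank such that $G(\eta)-S$ maps $H^s$ into $H^{s-1}$.
\end{theorem}

In particular, $G(\eta)$ maps $H^s$ into $H^{s-1}$ if and only if $s<\frac12+\frac\pi{2\om}$. Part (ii) also shows that the angles $\frac{(2k+1)\pi}{2K+2}$ have to be excluded from \cite[Theorem 1.1]{MW}. An example which is not of the form $\frac\pi{2n}$ is $\om=\frac{3\pi}8$ with $K=3$.

Finally, the last term of \eqref{decomp} cannot be removed when the angle is not acute.

\begin{theorem}\label{obtuse}
Let $\eta_0\in H^s(\R^+)$, $s>3/2$, be admissible and linear near $0$, with $\om\ge\pi/2$. There is no constant $C$ such that $G(\eta)f_*=g+S_\om g$ with $|g|_{H^{s-1}}\le C$ for all admissible $\eta$ satisfying $\eta-\eta_0\in C_c^\infty(0,\infty)$ and $|\eta-\eta_0|_{H^s}\le1$.
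\end{theorem}

The proof of Theorem \ref{main} has three parts. Where the fluid is thin, we combine a Rellich identity (see \cite{AA} for its use with the D-N operator) with an induction on the number of derivatives. This induction is a holomorphic form of the tangential differentiation in \cite{MW}. At a corner which is not thin, we use Kondrat'ev's logarithmic variable and the regularizing extension of \cite{La}. On each dyadic scale we measure the distance from the solution to a space of exponential polynomials. As in the contour integrals of \cite{CD}, this space is continuous in $\om$. Lastly, we glue the local estimates along stopping intervals, in the spirit of Birman and Solomyak \cite{BS}. We do not treat the shape derivative, which is also studied in \cite{MW}.

\medskip
\noindent{\bf Organization of this paper.} Section 2 fixes the notations, and Section 3 rewrites \eqref{bvp} in terms of a holomorphic function. Section 4 introduces the spaces used at the corner. Section 5 contains the local elliptic estimates. In Section 6 we prove Theorem \ref{main} and construct $S(\eta)$. Section 7 proves the negative statements. The classical results that we use are listed in the Appendix.

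\section{Notations}

\noindent- We put $r=s-1$, $\beta=s-\frac12$ and $\delta=\frac14\min(s-\frac32,1)$. Thus $H^r\subset C^{2\delta}$.

\noindent- Unless stated otherwise, the positive constants $C,c$ and those implied by $\lesssim$ and $\approx$ depend only on $s$, $l$ and an upper bound for $|\eta|_{W^{1,\infty}}$.

\noindent- We write $|\cdot|$ for norms in one variable and $\|\cdot\|$ for norms in two variables. For an interval $I$, an integer $k\ge0$ and $0<\theta<1$, we set
\[
[g]_{k,I}=|g^{(k)}|_{L^2(I)},\qquad
[g]_{k+\theta,I}^2=\iint_{I\times I}\frac{|g^{(k)}(x)-g^{(k)}(y)|^2}{|x-y|^{1+2\theta}}\,dx\,dy.
\]
We omit $I$ when $I=\R^+$. One has $[g(\rho\,\cdot)]_{\sigma,I}=\rho^{\sigma-1/2}[g]_{\sigma,\rho I}$.

\noindent- $\chi$ is a smooth cut-off function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$.

\noindent- A \emph{list} is a finite family of real numbers, repetitions being allowed, and $\sqcup$ denotes concatenation. $\Pi$ is the list of the integers $1\le j<s$. We split $\Lambda=\Lambda_0\sqcup\Lambda_1$ according to $j=0$ or $j\ge1$.

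\noindent- A holomorphic function $F$ is \emph{symmetric} if $F(\bar\zeta)=\overline{F(\zeta)}$. The disc with center $\zeta$ and radius $\rho$ is $\mathbb D(\zeta,\rho)$.

\noindent- We set
\[
Ag(x)=\int_0^1g(\tau x)\,d\tau,\qquad \cQ=\prod_{\mu\in\Lambda}(I-\mu A).
\]
The operator $\cQ$ commutes with dilations. Since $\lambda_k>k+\frac12$, the length of $\Lambda$ is bounded in terms of $s$. By Minkowski's inequality, $\cQ$ is bounded on $L^2(\R^+)$ and on $H^r(\R^+)$, uniformly in $\om$.

\section{The complex potential}

The variational solution minimizes the Dirichlet integral among the functions $f(x)+v$ with $v\in H^1(\Omega)$ and $v|_{\Gamma_t}=0$. It exists for every admissible $\eta$, by the Poincar\'e inequality on vertical segments. Comparison with $v=0$ gives $\|\nabla u\|_{L^2}\lesssim|f|_{H^1}$, and truncation gives $|u|\le|f|_{L^\infty}$. We now straighten the bottom.

\begin{lemma}
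There is a conformal map $\kappa$ from $\{x+iz:x\in\R,\ z>l(x)\}$ onto the upper half-plane, fixing $0$ and $\infty$, such that $\kappa'$ is bounded with all its derivatives and $\Re\kappa'\ge c$.
\end{lemma}

\begin{proof}
Let $v$ be the bounded harmonic function with boundary values $l$. Its derivatives are bounded by the Schauder estimates. The harmonic function $z-v$ is positive and vanishes on the boundary. In a half-plane such a function is unique up to a factor, so $z-v=\Im\kappa$ for a Riemann map $\kappa$ fixing $0$ and $\infty$. The bounded harmonic function $\Re\kappa'=\p_z(z-v)$ is at least $c$ on the boundary, by the Harnack inequality and the Hopf lemma. Hence it is at least $c$ everywhere.
\end{proof}

The map $\kappa$ is bi-Lipschitz. Put $Z(x)=\kappa(x+i\eta(x))$. After multiplying $\kappa$ by a positive constant, we have
\begin{equation}\label{Z}
c|x-x'|\le|Z(x)-Z(x')|\le|x-x'|,\qquad|\arg Z'|\le\pi-c,\qquad\arg Z'(0)=\om.
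\end{equation}
Let $\cD\subset\C\setminus(-\infty,0]$ be the domain bounded by the curves $Z$ and $\bar Z$. By the Neumann condition, $u\circ\kappa^{-1}$ extends evenly to a harmonic function in $\cD$. It is the real part of a unique symmetric holomorphic function $F=F_f$. By (K1) in the Appendix, $F'$ is continuous on $\overline\cD\setminus\{0\}$. With $\phi=F\circ Z$, the Cauchy-Riemann equations give
\begin{equation}\label{phi}
\phi'=f'-iG(\eta)f,\qquad\|F'\|_{L^2(\cD)}\lesssim|f|_{H^1}.
\end{equation}

\begin{lemma}\label{max}
One has $\|F'\|_{L^\infty(\cD)}\approx|\phi'|_{L^\infty(\R^+)}$, both sides being possibly infinite.
\end{lemma}

\begin{proof}
Let $m>\sup_{x>0}|F'(Z(x))|$. The function $(|F'|-m)^+$, extended by zero, is subharmonic in $\C\setminus\{0\}$ and square integrable. Hence $|F'|\le m+C_F/|\zeta|$. Apply the maximum principle in $\cD$ to $\log|F'|-\eps\Re\zeta^{-1/4}$ and let $\eps\to0$. This gives $|F'|\le m$.
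\end{proof}

Let $0<\rho\le1$, and let either $x_0\ge\rho$ and $J=(-1,1)$, or $x_0=0$ and $J=(0,1)$. We say that the pair $(x_0,\rho)$ is \emph{good} if
\[
\rho^{r-1/2}[\eta']_{r,x_0+\rho J}\le1.
\]
This property passes to subintervals. For a good pair, $\eta'(x_0+\rho\,\cdot)$ is bounded in $H^r(J)$. The same holds for $Z'(x_0+\rho\,\cdot)$, because $Z'=\kappa'(x+i\eta)(1+i\eta')$. By H\"older continuity and scaling,
\begin{equation}\label{zoom}
|Z'(x_0+\tau\rho\,\cdot)-Z'(x_0)|_{H^r(J)}\le C\tau^\delta,\qquad0<\tau\le1.
\end{equation}

\section{Function spaces near the contact point}

Let $\Sigma=\R\times(0,1)$, with variables $(t,y)$. We shall have $x=e^t$, and we write $\tilde f(t)=f(e^t)$. For $n\in\mathbb Z$ put $I_n=(-n-1,-n+1)$ and $\Sigma_n=I_n\times(0,1)$. For $\sigma\ge0$, the space $H^\sigma_\gamma=e^{\gamma t}H^\sigma(\Sigma)$ satisfies
\[
\|U\|_{H^\sigma_\gamma}^2\approx\sum_ne^{2\gamma n}\|U\|^2_{H^\sigma(\Sigma_n)}.
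\]
The operator $\p_t^{-1}=\int_{-\infty}^t$ is bounded on it when $\gamma>0$. For a list $\Theta$ and $\delta\le\gamma\le\beta$ we define
\begin{gather*}
P_\Theta=\prod_{\mu\in\Theta}(\p_t-\mu),\qquad Q_\Theta=\prod_{\mu\in\Theta}(1-\mu\p_t^{-1}),\qquad
\|U\|_{X^\sigma_\gamma(\Theta)}=\|U\|_{H^\sigma_\delta}+\|Q_\Theta U\|_{H^\sigma_\gamma},\\
d_n(U,\Theta)=\min\{\|U-p\|_{H^\sigma(\Sigma_n)}:p\in H^\sigma(\Sigma_n),\ P_\Theta p=0\}.
\end{gather*}
The same definitions apply to functions of $t$ alone. The space $X^\sigma_\gamma(\Theta)$ grows when $\Theta$ is enlarged or $\gamma$ is decreased. In this section the constants are uniform for lists of bounded length with bounded entries. In particular, entries may coalesce or cross the value $\gamma$.

\begin{lemma}\label{X}
{\rm(a)} For $U\in H^\sigma_\delta$, one has $\|Q_\Theta U\|^2_{H^\sigma_\gamma}\approx\sum_ne^{2\gamma n}d_n(U,\Theta)^2$.

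\noindent{\rm(b)} Removing from $\Theta$ an entry $\mu\le0$ or $\mu\ge\gamma+\delta$ leaves $X^\sigma_\gamma(\Theta)$ unchanged, with an equivalent norm.
\end{lemma}

\begin{proof}
(a) Let $m$ be the length of $\Theta$ and $V=Q_\Theta U$, so that $\p_t^mV=P_\Theta U$. Let $\theta_n(t)$ be translates of a cut-off function, with $\theta_n=1$ on $I_n$. Put
\[
U_n=\prod_{\mu\in\Theta}\big(1+\mu(e^{\mu t}1_{t>0})*\big)(\theta_nV).
\]
Then $P_\Theta U_n=\p_t^m(\theta_nV)=P_\Theta U$ on $\Sigma_n$. Hence $d_n(U,\Theta)\le\|U_n\|_{H^\sigma(\Sigma_n)}\lesssim\|\theta_nV\|_{H^\sigma}$.

Conversely, let $p_n$ realize $d_n(U,\Theta)$, and let now $\theta_n\in C_c^\infty(I_n)$ be a partition of unity made of translates. By the Leibniz rule,
\[
P_\Theta U=\sum_n\theta_nP_\Theta(U-p_n)=\sum_{j=0}^m\p_t^jV_j,\qquad V_j=\sum_n\theta_{n,j}(U-p_n),
\]
where the $\theta_{n,j}\in C_c^\infty(I_n)$ are again translates. Each $V_j$ lies in $H^\sigma_\delta$, and $\|V_j\|^2_{H^\sigma_\gamma}\lesssim\sum e^{2\gamma n}d_n^2$. Since $\p_t^m$ is injective on $H^\sigma_\delta$, we get $V=\sum_j\p_t^{j-m}V_j$. This gives the other inequality.

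(b) The inverse of $1-\mu\p_t^{-1}$ is $1+\mu(\p_t-\mu)^{-1}$. Here $(\p_t-\mu)^{-1}$ is the convolution with $e^{\mu t}1_{t>0}$ if $\mu\le0$, and with $-e^{\mu t}1_{t<0}$ if $\mu\ge\gamma+\delta$. It is bounded on both $H^\sigma_\delta$ and $H^\sigma_\gamma$.
\end{proof}

The next lemma is a form of the known Mellin description of Sobolev spaces, compare \cite{CDN}.

\begin{lemma}\label{Sob}
{\rm(a)} For $f\in H^s_{loc}(0,\infty)$, one has $[f]_s^2\approx\sum_ne^{2\beta n}d_n(\tilde f,\{0\}\sqcup\Pi)^2$, the distances being taken in $H^s(I_n)$.

\noindent{\rm(b)} Let $f\in H^s(\R^+)$ be supported in $[0,1]$, with $f(0)=0$. Then $\tilde f\in X^s_\beta(\Pi)$ and $|\tilde f|_{H^s(I_n)}=O(e^{-n})$. If also $f'(0)=0$, then $e^{-t}\tilde f\in X^s_{\beta-1}(\Pi)$. All the bounds are $\lesssim|f|_{H^s}$.
\end{lemma}

\begin{proof}
(a) On a fixed interval, $[f]_s$ is equivalent to the $H^s$ distance from $f$ to the polynomials of degree less than $s$. By scaling, $a_n:=[f]_{s,\exp I_n}\approx e^{\beta n}d_n$. It remains to show that $[f]_s^2\lesssim\sum a_n^2$ when $s=k+\theta$ is not an integer.

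Let $g=f^{(k)}$, and let $g_n$ be its mean on $O_n=(e^{-n-1},e^{-n})$. We have $|g-g_n|_{L^2(O_n)}\lesssim e^{-\theta n}a_n$ and $|g_n-g_{n-1}|\lesssim e^{(1/2-\theta)n}a_n$. So for $n'\ge n+2$, the contribution of $O_n\times O_{n'}$ to $[g]_\theta^2$ is at most
\[
C\Big(\sum_{n\le j\le n'}e^{-\theta(j-n)-(n'-j)/2}a_j\Big)^2\lesssim\sum_{n\le j\le n'}e^{-\theta(j-n)-(n'-j)/2}a_j^2.
\]
The sum over $n,n'$ is $\lesssim\sum a_j^2$. So is the contribution of the pairs with $|n-n'|\le1$.

(b) Since norms on a finite-dimensional space are equivalent, $|\tilde f|_{H^s(I_n)}\lesssim|\tilde f|_{L^\infty(I_n)}+d_n$. This is $O(e^{-n})$, and it is $O(e^{-(1+2\delta)n})$ if $f'(0)=0$. Thus $\tilde f$, respectively $e^{-t}\tilde f$, belongs to $H^s_\delta$. Multiplication by $e^{-t}$ lowers the weight and all the entries by one. We conclude by (a) and Lemma \ref{X}, removing the entries $0$ and $-1$.
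\end{proof}

We shall need a product rule. Put $\|V\|_*=\sup_ne^n\|V\|_{H^\sigma(\Sigma_n)}$.

\begin{lemma}\label{product}
Let $\sigma>1$, and let $b\in X^\sigma_{\beta-1}(\Pi)$ have norm at most one and vanish for $t\ge1$. With $\gamma'=\min(\gamma+\delta,\beta)$, one has
\begin{align}
\|bV\|_{X^\sigma_{\gamma'}(\Pi\sqcup\Lambda_1)}&\lesssim\|V\|_{X^\sigma_\gamma(\Pi\sqcup\Lambda)}+\|V\|_*,\label{prod1}\\
\|bV\|_{X^\sigma_\beta(\Pi)}&\lesssim\|V\|_{X^\sigma_\beta(\Pi)}.\label{prod2}
\end{align}
\end{lemma}

\begin{proof}
The space $H^\sigma(\Sigma_n)$ is an algebra, and only $n\ge-1$ matters. The bound in $H^\sigma_\delta$ is therefore clear. Let $p_n$ and $q_n$ realize $d_n(b,\Pi)$ and $d_n(V,\Pi\sqcup\Lambda)$. Then $p_n=\sum_{j\in\Pi}e^{jt}p_{n,j}(y)$ and $\|p_n\|_{H^\sigma(\Sigma_n)}\lesssim e^{-\delta n}$. The product $p_nq_n$ is annihilated by $P_\Theta$, where
\[
\Theta=\{j:1\le j<2s\}\sqcup\{\lambda_k+j:\lambda_k<s,\ 1\le j<2s\}.
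\]
Writing $bV-p_nq_n=(b-p_n)V+p_n(V-q_n)$, we find
\[
d_n(bV,\Theta)\lesssim e^{-n}d_n(b,\Pi)\|V\|_*+e^{-\delta n}d_n(V,\Pi\sqcup\Lambda).
\]
Now \eqref{prod1} follows from Lemma \ref{X}, after removing the entries $\mu\ge s$.

The same argument without the $\lambda_k$ gives \eqref{prod2}, once we know that $\|V\|_*\lesssim\|V\|_{X^\sigma_\beta(\Pi)}$. By Lemma \ref{X}(b), $X^\sigma_\beta(\Pi)\subset X^\sigma_{1+\delta}(\{1\})$. Thus $V_1=(1-\p_t^{-1})V$ lies in $H^\sigma_\delta\cap H^\sigma_{1+\delta}$, and $V=V_1-\int_t^\infty e^{t-t'}V_1(t')\,dt'$. Hence $\|V\|_*\lesssim\sum_ne^n\|V_1\|_{H^\sigma(\Sigma_n)}\lesssim\|V\|_{X^\sigma_\beta(\Pi)}$.
\end{proof}

\section{The mixed boundary elliptic problem}

\subsection{The model problem on the strip}
In this subsection $\om$ ranges over a compact subset of $(0,\pi]$, on which the constants may depend. Let $L=\p_y-i\om\p_t$, and consider
\begin{equation}\label{model}
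LU=g\ \text{ in }\Sigma,\qquad\Im U|_{y=0}=0,\qquad\Re U|_{y=1}=f_0.
\end{equation}
When $U$ has Sobolev index $\sigma+1\ge1$, the data $D=(g,f_0)$ are always measured with the indices $(\sigma,\sigma+\frac12)$. We omit these indices in the next lemma.

\begin{lemma}\label{strip}
{\rm(a)} In the unweighted spaces, \eqref{model} has a unique solution $U=\cR D$, and $\cR$ is bounded.

\noindent{\rm(b)} $\cR$ extends to a bounded operator on $H_\delta$. It is bounded from $X_\gamma(\Theta)$ to $X_\gamma(\Theta\sqcup\Lambda_0)$.

\noindent{\rm(c)} If $\beta\ne\lambda_k$ for all $k$, then $\cR=\cR_1+\cR_2$ on $X_\beta(\Pi)$. Here $\cR_1$ is bounded on $X_\beta(\Pi)$, with a norm depending on $\om$, and $\cR_2$ has rank at most $N$.
\end{lemma}

\begin{proof}
(a) We subtract a real lifting of $f_0$. Let $m_k=(k+\frac12)\pi$. Expand $\Re U$ and $\Im g$ in the basis $\cos m_ky$, expand $\Im U$ and $\Re g$ in the basis $\sin m_ky$, and take the Fourier transform in $t$. Then $L$ becomes the Hermitian matrix
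\[
\begin{pmatrix}-m_k&i\om\xi\\-i\om\xi&m_k\end{pmatrix},
\]
whose square is $(m_k^2+\om^2\xi^2)I$. This proves the case $\sigma=0$. For integer $\sigma$ one differentiates in $t$ and uses the equation. The other cases follow by interpolation.

(b) Let $D$ have norm one and be supported in $t\in I_{n'}$. For $t<-n'-1$, $U$ is a holomorphic function of $w=t+i\om y$. Reflecting in both sides of the strip gives $U(w+2i\om)=-U(w)$. Hence
\begin{equation}\label{series}
U=\sum_{k\ge0}c_ke^{\lambda_k(w+n'+1)},\qquad c_k\in\R,\qquad\sum c_k^2\lesssim1.
\end{equation}
A similar series, with exponents $-\lambda_k$, holds for $t>-n'+1$. Since $\lambda_0\ge\frac12$, we obtain
\[
\|U\|_{H^{\sigma+1}(\Sigma_n)}\lesssim e^{-|n-n'|/2}\ \text{ for all }n,\qquad
d_n(U,\Lambda_0)\lesssim e^{-s(n-n')}\ \text{ for }n\ge n'.
\]
Decompose general data by a partition of unity and use Young's inequality, noting that $\delta<\frac12$ and $\gamma\le s-\frac12$. This gives the bound on $H_\delta$ and, by Lemma \ref{X}(a), the case $\Theta=\emptyset$. The general case follows because $\cR$ commutes with translations in $t$, hence with $Q_\Theta$.

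(c) Subtract from the solution above the first $N$ terms of \eqref{series}, on the whole strip. For some $\eps=\eps(\om)>0$, the remainder has norm $O(e^{-\beta(n-n')-\eps|n-n'|})$ on $\Sigma_n$. We sum over $n'$ and use $\delta<\lambda_k<\beta$ for $k<N$. This yields bounded real linear forms $\ell_k$ on $H_\delta\cap H_\beta$ such that
\[
D\mapsto\cR D-\chi(e^t)\sum_{k<N}\ell_k(D)e^{\lambda_kw}
\]
is bounded on $H_\delta\cap H_\beta$. It remains to conjugate by $Q_\Pi$, which is an automorphism of $H_\delta$ taking $X_\beta(\Pi)$ onto $H_\delta\cap H_\beta$.
\end{proof}

\begin{lemma}\label{localreg}
Let $b=(b_1,b_2)$ be small enough in $H^{s-1/2}(\Sigma)$, and let $O'\Subset O$ be open rectangles. Suppose that $U\in H^1(O\cap\Sigma)$ satisfies $LU=b\cdot\nabla U$, and the boundary conditions of \eqref{model} on $O\cap\p\Sigma$. Then
\[
\|U\|_{H^{s+1/2}(O'\cap\Sigma)}\le C_{O,O'}\big(\|U\|_{L^2(O\cap\Sigma)}+|f_0|_{H^s(O\cap\{y=1\})}\big).
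\]
\end{lemma}

\begin{proof}
For $0\le\sigma\le s-\frac12$, multiplication by $b$ has small norm on $H^\sigma(\Sigma)$. So Lemma \ref{strip}(a) holds for $L-b\cdot\nabla$ in this range. For a real cut-off function $\theta$, we have $(L-b\cdot\nabla)(\theta U)=(L\theta-b\cdot\nabla\theta)U$. Each application gains up to one derivative, and finitely many nested cut-offs give the result.
\end{proof}

To straighten the surface we use the extension
\[
Ea(t,y)=y\int a\big(t+(1-y)\tau\big)\varphi(\tau)\,d\tau,\qquad\varphi\in C_c^\infty(-1,1),\quad\int\varphi=1.
\]
It equals $a$ at $y=1$, vanishes at $y=0$, and is bounded from $H^s(\R)$ to $H^{s+1/2}(\Sigma)$. It commutes with translations and enlarges supports by at most one. Hence it is also bounded from $X^s_\gamma(\Theta)$ to $X^{s+1/2}_\gamma(\Theta)$.

\subsection{Local estimates which do not depend on the depth}
For a good pair $(x_0,\rho)$, we want to prove
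\begin{equation}\label{loc}
|\phi'(x_0+\rho\,\cdot)|_{H^r(cJ)}\le C\Big(|f'(x_0+\rho\,\cdot)|_{H^r(J)}+\rho^{-1}\|F'\|_{L^2(\cD\cap\mathbb D(Z(x_0),\rho))}\Big).
\end{equation}
This inequality is invariant under dilations. It suffices to prove it with $\rho$ replaced by $\tau\rho$, for a small constant $\tau$. We begin with the case where the fluid is deep.

\begin{lemma}\label{deep}
If $(x_0,\rho)$ is good and $\Im Z(x_0)\ge\rho$, then \eqref{loc} holds. Here $F$ may be any holomorphic function in $\cD\cap\mathbb D(Z(x_0),\rho)$, with $\phi=F\circ Z$ and $f=\Re\phi$, for which the right side is finite.
\end{lemma}

\begin{proof}
By \eqref{zoom}, after reducing $\rho$ and applying a similarity, the surface is $t\mapsto t+i+a(t)$ for $|t|<1$, with $a$ small in $H^s(\R)$. The domain lies below it. By \eqref{Z} and the assumption on the depth, the rest of $\p\cD$ stays at distance at least $c$ from the point $i$. With $B=Ea$, the function $U=F(t+iy+B)$ is therefore defined in a fixed neighborhood of $(0,1)$ in $\Sigma$. It satisfies $LU=B_yU_t-B_tU_y$. Subtract its mean, and apply Lemma \ref{localreg} together with the Poincar\'e and trace inequalities.
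\end{proof}

The next lemma treats a thin lens, with no lower bound on its thickness.

\begin{lemma}\label{lens}
Let $J=(a,1)$ with $a\in\{-1,0\}$, and let $|Y-x|_{H^s(J)}\le\eps$, with $\eps$ small in terms of $s$. Assume that $\Im Y$ is positive in $J$ and vanishes at both ends. For every real $g\in H^s(J)$ there is a symmetric holomorphic function $F_1$ in the domain enclosed by $Y$ and $\bar Y$, continuous up to the boundary, such that
\[
\Re F_1\circ Y=g,\qquad|F_1\circ Y|_{H^s(J)}+\|F_1'\|_{L^2}\le C(s)|g|_{H^s(J)}.
\]
\end{lemma}

\begin{proof}
Let $\cA$ be the closure in $L^2(J;\C)$ of the functions $\Phi=P\circ Y$, where $P$ is a polynomial with real coefficients. We have the Rellich identity
\[
\int_J\Phi^2Y'\,dx=\int_{Y(a)}^{Y(1)}P(\xi)^2\,d\xi\ge0.
\]
Since $Y'=1+O(\eps)$, taking real parts gives $|\Im\Phi|_{L^2}\le2|\Re\Phi|_{L^2}$. The functions $\Re\Phi$ are dense in $L^2(J;\R)$, as one sees by applying (K2) to even data and symmetrizing the polynomials. Thus $\Re:\cA\to L^2(J;\R)$ has an inverse $\cE$ of norm at most $3$.

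The space $\cA$ contains the real constants and is stable under $\Phi\mapsto\int_a^x\Phi Y'$. For real $g\in H^1(J)$, it follows that
\begin{equation}\label{recursion}
\cE(g+Tg)=g(a)+\int_a^xY'\,\cE(g'),\qquad\text{where}\quad Tg=\int_a^x\Re\big((Y'-1)\cE(g')\big).
\end{equation}
Indeed, both sides lie in $\cA$ and have the same real part.

Suppose that $\cE$ is bounded on $H^\sigma$ for some $0\le\sigma\le s-1$. Then $T$ has norm $O(\eps)$ on $H^{\sigma+1}$, and \eqref{recursion} shows that $\cE$ is bounded on $H^{\sigma+1}$. Starting from $\sigma=0$ we obtain $H^1$, then all indices in $[0,1]$ by interpolation, and then $H^s$ in finitely many steps.

By \eqref{recursion}, $\cE g$ is the limit in $H^1(J)$ of a sequence $P_n\circ Y$. By the maximum principle, $P_n$ converges uniformly in the closed lens to a function $F_1$. Finally, $\|P_n'\|_{L^2}^2=\frac1{2i}\oint\overline{P_n}\,dP_n\le|P_n\circ Y|^2_{H^1}$, which gives the bound on $F_1'$.
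\end{proof}

\begin{proposition}\label{uniform}
There is a constant $\om_0\in(0,\frac\pi{2s})$ such that \eqref{loc} holds for every good pair with $x_0>0$, and also for every good pair with $x_0=0$ if $\om\le\om_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a thin domain.} Let $\eps$ be a small constant and let $\om_0\le\eps$. By \eqref{zoom}, we can fix $\tau$ so that
\begin{equation}\label{Y}
Y(x)=\frac{Z(x_0+\tau\rho x)-\Re Z(x_0)}{\tau\rho|Z'(x_0)|}\qquad\text{satisfies}\qquad|Y'-e^{i\vartheta}|_{H^r(J)}\le\eps,
\end{equation}
where $\vartheta=\arg Z'(x_0)$. If $\Im Y(0)\ge\eps$, Lemma \ref{deep} applies at a smaller scale.

Otherwise $|\vartheta|\lesssim\eps$. For $x_0=0$ this is the assumption on $\om$. For $x_0>0$ it follows from $\Im Y(\pm1)\ge0$ and $|\vartheta|\le\pi-c$. Thus $|Y-x|_{H^s(J)}\lesssim\eps$. We rescale $\cD$, $F$ and $f$ accordingly, and subtract a real constant so that $f(0)=0$. Let $M$ be the right side of \eqref{loc}.

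The curve $Y$ is the graph of a function $h$ with $0<h\lesssim\eps$ and $|h'|\lesssim\eps$. By \eqref{Z}, the rest of $\p\cD$ stays away from
\[
\cD_1=\{\xi+iy:\xi\in\tfrac23J,\ |y|<h(\xi)\},
\]
so $\cD_1\subset\cD$. Take $0\le\theta_1\le1$ in $C_c^\infty(-1,1)$, equal to one on $[-\frac34,\frac34]$. Apply Lemma \ref{lens} to the curve $\theta_1Y+(1-\theta_1)(x+i\eps(1-x^2))$ and to $g=f$. The resulting function $F_1$ satisfies the required bound. It remains to consider $F_2=F-F_1$. Its real part $v$ vanishes for $y=\pm h(\xi)$, and $\|\nabla v\|_{L^2(\cD_1)}\lesssim M$.

\emph{Step 2: decay of $F_2$.} Let $\varphi(\xi)$ be a Lipschitz function supported in $(-\frac23,\frac23)$. Testing $\Delta v=0$ with $\varphi^2v$, and using the vertical Poincar\'e inequality, we get
\begin{equation}\label{cacc}
\|\varphi\nabla v\|_{L^2(\cD_1)}\le2\|\varphi'v\|_{L^2(\cD_1)}\le4\|h\varphi'\nabla v\|_{L^2(\cD_1)}.
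\end{equation}
When $x_0=0$, we first cut off the region $\xi<\xi_1$. The error tends to zero with $\xi_1$, because $h\le\xi$ gives $\xi_1^{-1}\|v\|_{L^2(\xi<2\xi_1)}\lesssim\|\nabla v\|_{L^2(\xi<2\xi_1)}$.

For $\xi_0\in\frac12J$ and $h_0=h(\xi_0)$, choose
\[
\varphi(\xi)=\theta_2(\xi)\big(h_0/\eps+|\xi-\xi_0|\big)^{-s-1},
\]
where $\theta_2\ge0$ is a cut-off function equal to one on $[-\frac35,\frac35]$. Since $h\le h_0+C\eps|\xi-\xi_0|$, we have $h|\varphi'|\le C\eps\varphi+C$. We fix $\eps$ so small that the first term is absorbed in \eqref{cacc}. This gives
\[
\|F_2'\|_{L^2(\cD_1\cap\{|\xi-\xi_0|<h_0\})}\lesssim h_0^{s+1}M.
\]

\emph{Step 3: summation.} Take a Whitney partition of unity $\chi_i$ on $\frac13J$, subordinate to intervals of bounded overlap with centers $x_i$ and lengths $ch_i$, where $h_i=\Im Y(x_i)$. Lemma \ref{deep} applies to $F_2$ on each of them, with zero Dirichlet data. After scaling,
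\[
|\chi_i(F_2\circ Y)'|_{H^r}\lesssim h_i^{1/2-r}\,h_i^{-1}\,h_i^{s+1}M\le h_iM.
\]
Since $\sum h_i\lesssim1$, the proof is complete.
\end{proof}

\subsection{The gradient at the contact point}

\begin{proposition}\label{gradient}
Let $s_0>3/2$, and let $C$ depend only on $s_0$, $l$ and an upper bound for $|\eta|_{H^{s_0}}$.

\noindent{\rm(a)} There is a linear form $\fc$ such that $|\fc(f)|+\|F'_{f-\fc(f)f_*}\|_{L^\infty}\le C|f|_{H^{s_0}}$.

\noindent{\rm(b)} If $\om<\pi/2$, then $\|F_f'\|_{L^\infty}\le C|f|_{H^{s_0}}/\cos\om$.

\noindent{\rm(c)} $G(\eta)$ is bounded from $H^{s_0}$ to $L^2$, and $F_f-f(0)=O(|\zeta|^{1/2})$ as $\zeta\to0$.

\noindent{\rm(d)} If $\om\ge\pi/2$, then $G(\eta)f_*$ is unbounded near $0$.
\end{proposition}

\begin{proof}
We take $s=s_0$ and $|f|_{H^{s_0}}\le1$. All pairs with $\rho\le c$ are good. If $\om\le\om_0$, then Proposition \ref{uniform}, \eqref{phi} and Lemma \ref{max} give all the statements, with $\fc=0$. Let $\om\ge\om_0$. The same proposition bounds $\phi'$ in $L^2\cap L^\infty$ away from the origin. Near the origin, $\cD$ is a $C^{1,\delta}$ perturbation of a sector, and (K1) on annuli gives
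\begin{equation}\label{schauder}
|F'(\zeta)|\lesssim1+|\zeta|^{-1}\sup_{|\zeta'|\le2|\zeta|}|\Re F(\zeta')-f(0)|,\qquad|\zeta|\le c.
\end{equation}
By Lemma \ref{max}, it remains to estimate $\Re F-f(0)$.

\emph{Step 1: the Poisson formula.} Put $\nu=\lambda_0>\frac12$. Let $W$ be the symmetric conformal map of $\cD$ onto the right half-plane which fixes $0$ and $\infty$, with $W(\rho_1)=1$ for a small constant $\rho_1$. The map $\zeta\mapsto\zeta^\nu$ opens the corner into a $C^{1,\delta'}$ curve with uniform bounds, for some $\delta'\ge c$. By (K1), applied to $\Re W$ in this variable,
\begin{equation}\label{W}
|W(\zeta)|\approx|\zeta|^\nu,\qquad|\zeta|\le c.
\end{equation}
Write $W(Z(x))=i\alpha(x)$, where $\alpha$ is an increasing homeomorphism of $\R^+$. Since $\Re F$ is bounded, it equals the Poisson integral
\begin{equation}\label{poisson}
\mathcal Pf=\frac2\pi\int_0^\infty\Re\frac{W}{W^2+\alpha(x)^2}\,f(x)\,d\alpha(x).
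\end{equation}

Choose $\gamma\in\{1+\frac\delta2,1+\delta\}$ with $|\gamma-\nu|\ge\frac\delta4$, and put $p=\gamma/\nu\le\frac52$. Call a function $q$ \emph{flat} if $|q(x)|\lesssim\min(x^\gamma,1)$. Then $|q|\lesssim\min(\alpha^p,1)$, and we claim that
\begin{equation}\label{flat}
\mathcal Pq=\ell(q)\Re W+O(|\zeta|^\gamma),\qquad
\ell(q)=\begin{cases}0,&p<1,\\ \frac2\pi\int q\,\alpha^{-2}d\alpha,&p>1,\end{cases}
\end{equation}
with $|\ell(q)|\lesssim1$. Indeed, the region $\alpha\le2|W|$ contributes $O(|W|^p)$ to both $\mathcal Pq$ and $\ell(q)\Re W$. In the region $\alpha\ge2|W|$ we use $W/(W^2+\alpha^2)=W\alpha^{-2}+O(|W|^3\alpha^{-4})$.

\emph{Step 2: proof of {\rm(a)} and {\rm(b)}.} Put $u_*=\mathcal Pf_*$, so that $0\le u_*\le1$. The point $-1$ is at distance at least $c$ from $\cD$, because $\kappa$ is bi-Lipschitz and $\Omega\subset\{x>0\}$. So $\Re\frac\zeta{1+\zeta}$ is bounded and harmonic in $\cD$. Its trace is $af_*+q_0$, where $a=|Z'(0)|\cos\om$ and $q_0$ is flat. The function $q=f-f(0)-f'(0)f_*$ is also flat. Hence
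\begin{align}
\Re\frac\zeta{1+\zeta}&=au_*+\ell(q_0)\Re W+O(|\zeta|^\gamma),\label{rel1}\\
\Re F-f(0)&=f'(0)u_*+\ell(q)\Re W+O(|\zeta|^\gamma).\label{rel2}
\end{align}
If $\om<\pi/2$, then $W=O(|\zeta|)$, and \eqref{rel1} gives $u_*=O(|\zeta|/\cos\om)$. Together with \eqref{rel2}, this proves (b).

Evaluate \eqref{rel1} at a real point $\xi>0$, where $\xi$ is a small constant. We obtain $\ell(q_0)W(\xi)\ge\xi/2-\max(a,0)$. If $a>\xi/4$, then (a) follows from (b), with $\fc=0$. Otherwise $\ell(q_0)\ge c$, and we can eliminate $\Re W$ between \eqref{rel1} and \eqref{rel2}:
\[
\Re F-f(0)=\fc(f)u_*+O(|\zeta|),\qquad\fc(f)=f'(0)-a\,\ell(q)/\ell(q_0).
\]
This proves (a).

\emph{Step 3: proof of {\rm(c)} and {\rm(d)}.} Here the constants may depend on $\om$. Apply \eqref{flat} to $f-f(0)$, now with $\frac12<\gamma<\min(\nu,1)$. With \eqref{schauder}, we get $F'=O(|\zeta|^{\gamma-1})$ and $F-f(0)=O(|\zeta|^\gamma)$. This gives (c).

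As $\xi\downarrow0$, $u_*(\xi)/W(\xi)$ increases to $\frac2\pi\int f_*\alpha^{-2}d\alpha>0$, and this integral is infinite if $\nu=1$. By \eqref{W}, $u_*(\xi)/\xi\to\infty$ whenever $\nu\le1$. So $F'_{f_*}$ is unbounded, and Lemma \ref{max} gives (d).
\end{proof}

\subsection{Decomposition at the corner}

\begin{proposition}\label{corner}
Let $\om\ge\om_0$, let $(0,\rho)$ be good, and put $M=|f'(\rho\,\cdot)|_{H^r(J)}+\|F'\|_{L^\infty}$. Let $\chi_0(x)=\chi(x/(c\rho))$, for a suitable small constant $c$.

\noindent{\rm(a)} One has $|(\cQ(\chi_0\phi'))(\rho\,\cdot)|_{H^r(\R^+)}\le CM$.

\noindent{\rm(b)} Let $\beta\ne\lambda_k$ for all $k$, and allow $c,C$ to depend on $\om$. There is a linear map $T$ of rank at most $N$ such that $\chi_0\phi'-Tf\in H^r(\R^+)$ for all $f\in H^s$, and
\[
|(\chi_0\phi'-Tf)(\rho\,\cdot)|_{H^r(\R^+)}\le CM.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the equation on the strip.} We rescale as in \eqref{Y} and subtract $f(0)$. Then $|Y-e^{i\om}x|_{H^s(0,1)}\lesssim\eps$, with $\eps$ as small as we wish. Put
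\[
q=\chi\cdot(e^{-i\om}Y-x),\qquad a=e^{-t}\tilde q,\qquad B=Ea,\qquad\zeta(t,y)=e^{t+i\om y}(1+B).
\]
By Lemma \ref{Sob}(b), $B$ has norm $O(\eps)$ in $X^{s+1/2}_{\beta-1}(\Pi)$. It vanishes for $t\ge1$. In particular, $\log\zeta$ is a small $C^1$ perturbation of $t+i\om y$. Moreover $\zeta(t,0)=e^t$, and $\zeta(t,1)=Y(e^t)$ for $e^t\le\frac12$. By \eqref{Z}, there is a constant $t_0<0$ such that $\zeta$ maps $\Sigma\cap\{t<t_0\}$ into $\cD$.

The function $U=F(\zeta(t,y))$ satisfies $\zeta_tU_y=\zeta_yU_t$, that is,
\[
LU=b\cdot\nabla U,\qquad b=(i\om B+B_y,\,-B-B_t),\qquad\|b\|_{X^{s-1/2}_{\beta-1}(\Pi)}\lesssim\eps.
\]
Since $|U|\lesssim Me^t$, Lemmas \ref{localreg} and \ref{Sob}(b) give $\|U\|_{H^{s+1/2}(\Sigma_n)}\lesssim Me^{-n}$ for $n\ge2-t_0$. If $M=\infty$, we still have the bound $O(e^{-n/2})$, by Proposition \ref{gradient}(c).

In the rescaled variable, take $\chi_0(x)=\chi(e^{4-t_0}x)$ and $V=\tilde\chi_0U$. Then $V\in H^{s+1/2}\cap H^{s+1/2}_\delta$, and
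\begin{equation}\label{fixed}
V=\cR(b\cdot\nabla V+g,\,f_0),\qquad g=(L\tilde\chi_0-b\cdot\nabla\tilde\chi_0)U,\qquad f_0=\widetilde{\chi_0f}.
\end{equation}
The function $g$ is supported in a fixed bounded set. By Lemma \ref{Sob}(b), $(g,f_0)$ lies in $X_\beta(\Pi)$, with norm $\lesssim M$. We also have $\|V\|_{H^{s+1/2}_\delta}+\|\nabla V\|_*\lesssim M$, where $\|\cdot\|_*$ is taken with $\sigma=s-\frac12$.

\emph{Step 2: proof of {\rm(a)}.} Suppose that $V$ has norm $\lesssim M$ in $X^{s+1/2}_\gamma(\Pi\sqcup\Lambda)$. This is true for $\gamma=\delta$. By \eqref{prod1}, $b\cdot\nabla V$ has norm $\lesssim M$ in $X^{s-1/2}_{\gamma'}(\Pi\sqcup\Lambda_1)$. By \eqref{fixed} and Lemma \ref{strip}(b), the bound on $V$ holds with $\gamma'$ in place of $\gamma$. After finitely many steps we reach $\gamma=\beta$.

Take the trace at $y=1$. The function $Q_\Lambda\widetilde{\chi_0\phi}$ has norm $\lesssim M$ in $X^s_\beta(\Pi)$. Its derivative with respect to $x$ is $\cQ(\chi_0\phi)'$, because $\p_x\p_t^{-1}\psi=\psi/x=A\psi'$ when $\psi(0)=0$. Lemmas \ref{X}(a) and \ref{Sob}(a) give $[\cQ(\chi_0\phi)']_r\lesssim M$. Finally, $|(\chi_0\phi)'|_{L^2}+|\chi_0'\phi|_{H^r}\lesssim M$. This proves (a).

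\emph{Step 3: proof of {\rm(b)}.} Take $\eps$ small in terms of $\om$. By \eqref{prod2} and Lemma \ref{strip}(c), the equation $V_1=\cR_1(b\cdot\nabla V_1+g,f_0)$ has a unique solution in $X^{s+1/2}_\beta(\Pi)$. It is linear in $f$ and has norm $\lesssim M$. By \eqref{fixed}, the difference $V_2=V-V_1$ satisfies
\[
V_2-\cR(b\cdot\nabla V_2,0)=\cR_2(b\cdot\nabla V_1+g,f_0).
\]
The operator on the left is invertible on $H^{s+1/2}_\delta$. Hence $f\mapsto V_2$ has rank at most $N$.

Put $\psi_j(x)=V_j(\log x,1)$, so that $\chi_0\phi=\chi\psi_1+\chi\psi_2$. The function $\psi_1$ is bounded on $(0,1)$, and Lemma \ref{Sob}(a) controls $[\psi_1]_s$. So $\chi\psi_1\in H^s$, with norm $\lesssim M$. We take $Tf=(\chi\psi_2)'$.
\end{proof}

\section{D-N operator estimates}

\subsection{Gluing the local estimates}
Let $I(x,\rho)=(x-\rho,x+\rho)\cap\R^+$. For $x\ge0$ we define the stopping radius
\[
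\varrho(x)=\sup\{\rho\le1:\rho^{r-1/2}[\eta']_{r,I(x,\rho)}\le1\}.
\]
Since $r>\frac12$, this function has a positive lower bound. It is $1$-Lipschitz, because $I(x',\rho-|x-x'|)\subset I(x,\rho)$. By continuity in $\rho$,
\begin{equation}\label{stop}
\varrho(x)^{1-2r}=[\eta']^2_{r,I(x,\varrho(x))}\qquad\text{whenever }\varrho(x)<1.
\end{equation}

\begin{lemma}\label{count}
One has $\int_{\{\varrho<1\}}\varrho^{-2r}dx\lesssim[\eta']_r^2$.
\end{lemma}

\begin{proof}
Let $E_n=\{2^{-n-1}\le\varrho<2^{-n}\}$, $n\ge0$. We go through the nonempty $E_n$ in decreasing order of $n$. In each of them we select a maximal family of points $x'$ whose intervals $I(x',\varrho(x'))$ are disjoint from each other and from those already selected. Every $x\in E_n$ is then within $2^{1-n}$ of a selected point $x'$ with $\varrho(x')<2^{-n}$. So the integral is at most
\[
C\sum_{x'}\ \sum_{n:\,2^{-n}>\varrho(x')}2^{(2r-1)n}\lesssim\sum_{x'}\varrho(x')^{1-2r}\le[\eta']_r^2,
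\]
by \eqref{stop} and disjointness.
\end{proof}

\begin{proposition}\label{global}
For every admissible $\eta\in H^s$ and every $f\in H^s$,
\begin{equation}\label{KP}
|\cQ G(\eta)f|_{H^r}\le C\big(|f|_{H^s}+(1+|\eta|_{H^s})\|F'\|_{L^\infty}\big).
\end{equation}
If $\beta\ne\lambda_k$ for all $k$, there is an operator $S_0$ of rank at most $N$ such that $G(\eta)-S_0$ maps $H^s$ into $H^r$. Moreover, $|G(\eta)f-S_0f|_{H^r}$ is bounded by the right side of \eqref{KP}, with $C$ depending also on $\om$.
\end{proposition}

\begin{proof}
The pair $(0,\varrho(0))$ is good. Let $\chi_0=\chi(\cdot/(c\varrho(0)))$. We use Proposition \ref{uniform} if $\om\le\om_0$, and Proposition \ref{corner}(a) otherwise. After scaling, \eqref{stop} gives
\[
|\cQ(\chi_0\phi')|^2_{H^r}\lesssim[f']_r^2+\varrho(0)^{1-2r}\|F'\|_{L^\infty}^2\le[f']_r^2+(1+[\eta']_r^2)\|F'\|^2_{L^\infty}.
\]

On the support of $1-\chi_0$ we have $\varrho(x)\le\varrho(0)+x\lesssim x$. So the pairs $(x,c_1\varrho(x))$ are good there, for a constant $c_1\le\frac14$. Since $\varrho$ is Lipschitz, there is a Whitney partition $1-\chi_0=\sum_{i\ge1}\chi_i$ with the following properties. The pairs $(x_i,\rho_i)$ are good, where $\rho_i=c_1\varrho(x_i)$, and the intervals $J_i=I(x_i,\rho_i)$ have bounded overlap. The function $\chi_i$ is supported in $I(x_i,c\rho_i/2)$, with $c$ as in \eqref{loc}, and $\chi_i^{(j)}=O(\rho_i^{-j})$.

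For any two points, only a bounded number of the $\chi_i$ are nonzero near one of them. Hence $|\sum\chi_i\phi'|_{H^r}^2\lesssim\sum|\chi_i\phi'|^2_{H^r}$. Proposition \ref{uniform} gives
\[
|(1-\chi_0)\phi'|^2_{H^r}\lesssim\sum_i\Big([f']^2_{r,J_i}+\rho_i^{-2r}|f'|^2_{L^2(J_i)}+\rho_i^{-1-2r}\|F'\|^2_{L^2(\cD\cap\mathbb D(Z(x_i),\rho_i))}\Big).
\]
This sum is finite for every $f\in H^s$, because $\varrho$ has a positive lower bound.

By \eqref{Z} and \eqref{phi}, the terms with $\varrho(x_i)\ge\frac12$ add up to $O(|f|_{H^s}^2)$. Each other term is $\lesssim[f']^2_{r,J_i}+\rho_i^{1-2r}\|F'\|^2_{L^\infty}$. For such a term, $J_i\subset\{\varrho<1\}$ and $\rho_i^{1-2r}\approx\int_{J_i}\varrho^{-2r}$. Lemma \ref{count} therefore bounds $|(1-\chi_0)\phi'|_{H^r}$ by the right side of \eqref{KP}. Since $\cQ$ is bounded on $H^r$, \eqref{KP} follows.

For the last assertion, we take $S_0=0$ if $\om\le\om_0$. Otherwise we use Proposition \ref{corner}(b) at the corner and take $S_0=-\Im T$.
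\end{proof}

\subsection{The decompositions}

\begin{proof}[Proof of Theorem \ref{main}]
The Mellin transform expands a function of $L^2(\R^+)$ in the powers $x^{\lambda-1}$, $\Re\lambda=\frac12$. It turns $A$ into multiplication by $1/\lambda$, and $\cQ$ into multiplication by $\prod_{\mu\in\Lambda}(\lambda-\mu)/\lambda$. Every $\mu\in\Lambda$ exceeds $\frac12$, so $\cQ$ is invertible on $L^2$. The multiplier $1/(\lambda-\mu)$ corresponds to the operator $g\mapsto-\int_x^\infty(x/y)^{\mu-1}g(y)\,dy/y$. Comparing with \eqref{Som} by partial fractions, we find
\[
\cQ^{-1}=I+S_\om\quad\text{on }L^2(\R^+).
\]

Put $g=\cQ G(\eta)(f-\fc(f)f_*)$. Since $G(\eta)$ takes values in $L^2$, we obtain \eqref{decomp}. The estimate \eqref{tame} follows from \eqref{KP} and Proposition \ref{gradient}(a). For $\om<\pi/2$ we may instead take $g=\cQ G(\eta)f$ and use Proposition \ref{gradient}(b).
\end{proof}

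\begin{proof}[Construction of $S(\eta)$ in Theorem \ref{rank}]
For $\om<\pi/2$ we take $S(\eta)=S_0$. For $\om\ge\pi/2$ we take
\[
S(\eta)f=\fc(f)G(\eta)f_*+S_0(f-\fc(f)f_*).
\]
In both cases \eqref{tame} follows from Propositions \ref{global} and \ref{gradient}. In the second case, the functions $S_0(f-\fc(f)f_*)$ are bounded, while $S_0f_*$ is not, by Proposition \ref{gradient}(d). So these functions span a space of dimension at most $N-1$, and $S(\eta)$ has rank at most $N$. Section 7 shows that the rank cannot be smaller.
\end{proof}

We now recover the classical form of the singular part.

\begin{proposition}\label{classical}
If $\beta\notin\Lambda$ and $g\in H^r(\R^+)$, there is a finite expansion
\[
S_\om g=g_1+\chi\sum_{\mu\in\Lambda,\ \mu<\beta}\ \sum_qc_{\mu,q}x^{\mu-1}\log^qx,\qquad|g_1|_{H^r}+\sum|c_{\mu,q}|\le C(s,\om)|g|_{H^r}.
\]
\end{proposition}

\begin{proof}
The function $S_\om g$ is a combination of the integrals $\int_x^\infty(x/y)^{\mu-1}\log^q(y/x)\,g(y)\,dy/y$. These lie in $L^2(\R^+)$, and repeated differentiation shows that they lie in $H^r(\frac12,\infty)$. If $\mu>\beta$, the substitution $y=\tau x$ and Minkowski's inequality bound them in $H^r(\R^+)$.

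Let $\mu<\beta$ and $x<1$. Write $g=p+g_0$, where $p$ is the Taylor polynomial at $0$ of degree $\lfloor\mu-1\rfloor$, and $p=0$ if $\mu<1$. Split the integral as $\int_1^\infty g+\int_x^1p+\int_0^1g_0-\int_0^xg_0$. The first three pieces give polynomials and multiples of $x^{\mu-1}\log^{q'}x$. The last one is $\int_0^1\tau^{-\mu}\log^q\tau\,g_0(\tau x)\,d\tau$. It converges in $H^r(0,1)$, since $|g_0(\tau\,\cdot)|_{H^r(0,1)}=O(\tau^a|g|_{H^r})$ for some $a>\mu-1$.
\end{proof}

\section{Optimality of the singular part}

In this section $\om>0$, and the constants may depend on the surface. Let
\[
\mathcal V=\{f\in H^s(\R^+):G(\eta)f\in H^r(\R^+)\}.
\]
If $G(\eta)-S$ maps $H^s$ into $H^r$, then $\ker S\subset\mathcal V$. So the next two propositions complete the proof of Theorem \ref{rank}.

\begin{proposition}
The codimension of $\mathcal V$ is at least $N$.
\end{proposition}

\begin{proof}
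Assume $N\ge1$. For $f\in C_c^\infty(0,\infty)$, formula \eqref{poisson} gives, near the origin,
\[
F=\frac2\pi\sum_{k\ge0}(-1)^kW^{2k+1}\int f\alpha^{-2k-2}d\alpha.
\]
The measures $\alpha^{-2k-2}d\alpha$ are linearly independent. So for $k<N$ there is $f_k\in C_c^\infty(0,\infty)$ with $F_{f_k}=W^{2k+1}+O(|W|^{2N+1})$.

Let $m$ be the largest integer less than $\beta$, and fix $\max(m,\lambda_{N-1})<\gamma<\beta$. Consider the space $\mathcal F$ of the functions
\[
f=\sum_{j=1}^mp_j\,\chi(x)x^j+\sum_{k<N}q_kf_k,\qquad p_j,q_k\in\R.
\]
If $\phi=O(x^\gamma)$, then all $p_j$ vanish, since $\Re\phi=f$. Then all $q_k$ vanish, by \eqref{W}. In particular $\dim\mathcal F=m+N$.

Let $f\in\mathcal F\cap\mathcal V$. Then $\phi$ and $Z$ belong to $H^s(0,1)\subset C^\gamma$, with $\phi(0)=0$ and $Z'(0)\ne0$. Hence $\phi=\sum_{j=1}^ma_jZ^j+O(x^\gamma)$ for unique $a_j\in\C$.

We show by induction that the $a_j$ are real. If $a_1,\dots,a_{j-1}$ are real, then $H=\zeta^{-j}(F-\sum_{n<j}a_n\zeta^n)$ is symmetric. It tends to $a_j$ along $Z$ and to $\bar a_j$ along $\bar Z$. It grows at most like a power of $1/|\zeta|$, so the barrier $\Re\zeta^{-1/4}$ shows that it is bounded near $0$. By (K3), $a_j=\bar a_j$.

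Thus $f\mapsto(a_j)$ is an injective linear map from $\mathcal F\cap\mathcal V$ to $\R^m$. This proves the proposition.
\end{proof}

\begin{proposition}
If $\beta=\lambda_k$ for some $k$, then $\mathcal V$ has infinite codimension.
\end{proposition}

\begin{proof}
By Proposition \ref{gradient}(c), $\mathcal V$ is complete for the graph norm. Suppose that its codimension is finite. Then it is closed in $H^s$, and the open mapping theorem gives
\begin{equation}\label{closed}
|G(\eta)f|_{H^r}\le C|f|_{H^s},\qquad f\in\mathcal V.
\end{equation}

Fix an integer $m\ge s+2$. Near $x=0$ we have $Z=Z'(0)x(1+a(t))$ with $a\in H^s_\delta$, by Lemma \ref{Sob}(b). Hence, for a cut-off function $\chi_1$ supported near $0$,
\[
Z^\mu(1+Z)^{-m}=Z'(0)^\mu\chi_1x^\mu+R_\mu,
\]
where $\mu\mapsto R_\mu\in H^s(\R^+)$ is holomorphic for $|\mu-\beta|<\delta$. Indeed, near the origin $\tilde R_\mu$ is $e^{\mu t}$ times a function in $H^s_\delta$. So it lies in $H^s_\beta$ there, and Lemma \ref{Sob}(a) applies.

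For small $\eps>0$, the function
\[
F_\eps=(\zeta^{\beta+\eps}-\zeta^{\beta+2\eps})(1+\zeta)^{-m}
\]
is bounded and symmetric. So it is the complex potential of $f_\eps=\Re F_\eps\circ Z$, and $f_\eps\in\mathcal V$.

Put $p_\eps=\eps$ if $\beta$ is an integer, and $p_\eps=1$ otherwise. For $j=1,2$ we have
\[
d_n(e^{(\beta+j\eps)t},\{0\}\sqcup\Pi)\approx p_\eps e^{-(\beta+j\eps)n}.
\]
Lemma \ref{Sob}(a) gives $|\chi_1x^{\beta+j\eps}|_{H^s}\lesssim1+p_\eps\eps^{-1/2}$. For $n\ge C/\eps$ the term $j=1$ dominates the term $j=2$. So $q_\eps=\chi_1(x^{\beta+\eps}-x^{\beta+2\eps})$ satisfies $[q_\eps]_s\gtrsim p_\eps\eps^{-1/2}$. Therefore
\[
|F_\eps\circ Z-Z'(0)^\beta q_\eps|_{H^s}\lesssim\eps(1+p_\eps\eps^{-1/2})=o([q_\eps]_s).
\]
The number $Z'(0)^\beta$ is purely imaginary, because $\cos\beta\om=0$. Thus $|f_\eps|_{H^s}=o([q_\eps]_s)$, while $|G(\eta)f_\eps|_{H^r}\gtrsim[q_\eps]_s$. This contradicts \eqref{closed}.
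\end{proof}

\begin{proof}[Proof of Theorem \ref{obtuse}]
Suppose that such a constant exists. Let $\eta_0=kx$ on $[0,x_1]$, and take a real $\theta\in C_c^\infty(0,x_1)$ with $|\theta|_{L^2}=1$. For a small $c_s>0$ depending only on $s$, the surfaces
\[
\eta_j=\eta_0+c_sj^{-s}\theta(x)\cos jx
\]
belong to the class considered when $j$ is large. Write $G(\eta_j)f_*=g_j+S_\om g_j$ and $\phi_j'=f_*'-iG(\eta_j)f_*$.

By \eqref{Som}, $S_\om g_j$ is bounded in $H^{r+1}_{loc}(0,\infty)$. Also $j^r|\theta e^{-ijx}|_{H^{-r}(\R)}\to1$. Hence
\begin{equation}\label{upper}
\limsup_{j\to\infty}j^r\Big|\int\phi_j'\,\theta e^{-ijx}dx\Big|\le C',
\end{equation}
with $C'$ independent of $\theta$.

Since $\eta_j\to\eta_0$ in $W^{1,\infty}$, the variational solutions converge in energy after being pulled back to a fixed domain. So $\phi_j'\to\phi_0'$ as distributions. The convergence is locally uniform, because $\phi_j'$ is bounded in $H^r_{loc}$.

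Use the complex coordinate $w=(x+iz)/(1+ik)$. Near the support of $\theta$, the surface is
\[
w_j(x)=x+\eps_j(x),\qquad\eps_j=\frac{i(\eta_j-\eta_0)}{1+ik},
\]
and the fluid lies in $\{\Im w\le Cj^{-s}\}$. Extend $\theta$ to a smooth function of $w$, supported near the real axis, with $\bar\p\theta=O(|\Im w|^s)$. The derivative of the complex potential is bounded in $L^2$, and $\bar\p\theta\,e^{-ijw}=O(j^{-s})$ in the fluid. By the Stokes formula,
\[
\int\phi_j'\,\theta(w_j)e^{-ijw_j}dx=O(j^{-s}).
\]
On the other hand, $\theta(w_j)e^{-ijw_j}=\theta(x)e^{-ijx}(1-ij\eps_j)+o(j^{-r})$, uniformly in $x$. Consequently,
\[
j^r\int\phi_j'\,\theta e^{-ijx}dx=ij^s\int\phi_j'\,\theta e^{-ijx}\eps_j\,dx+o(1)\longrightarrow-\frac{c_s}{2(1+ik)}\int\phi_0'\,\theta^2dx.
\]
By \eqref{upper}, the last integral is bounded independently of $\theta$. So $\phi_0'$ is bounded on $(0,x_1)$, which contradicts Proposition \ref{gradient}(d).
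\end{proof}

\section{Appendix: Some known results}

\noindent{\bf(K1)} (Kellogg, Schauder and Hopf estimates, see \cite[Section 8.11]{GT} and \cite{Wi}.) Let $v$ be harmonic on one side of a $C^{1,a}$ arc, $0<a<1$, and continuous up to the arc. If its trace is $C^{1,a}$, then $v$ is locally $C^{1,a}$ up to the arc, with a bound by $\sup|v|$ and the norm of the trace. If $v$ is positive, vanishes on the arc and equals one at a given interior point, then locally its $C^{1,a}$ norm is bounded above and its inner normal derivative is bounded below by a positive constant. The constants depend only on the $C^{1,a}$ bounds for the geometry and on the position of the point.

\smallskip
\noindent{\bf(K2)} (Walsh-Lebesgue theorem, see \cite[Chapter II]{Ga}.) Every real continuous function on a Jordan curve in $\C$ is a uniform limit of real parts of polynomials.

\smallskip
\noindent{\bf(K3)} (Lindel\"of's theorem, see \cite[Chapter V]{Ti}.) Let $H$ be bounded and holomorphic in a Jordan domain, and continuous up to the boundary except at one point. If $H$ has limits at this point along both boundary arcs, then the two limits are equal.

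\end{document}
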